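\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\s}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[An exactly solvable Wonham filter]{An exactly solvable Wonham filter
and its stability in the infinite volume limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stability index is computed in closed form for a family of Wonham filters
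of arbitrarily large dimension. The signal consists of $n$ non-colliding random
walks on a ring of $d$ sites, and the occupation of each site is observed in
white noise of intensity $\sigma$. All Lyapunov exponents of the Zakai equation
are expressed through Wronskians of Mellin--Barnes integrals. On the
half-filled ring the index has an explicit, strictly negative limit as
$d\to\infty$ for every $\sigma$, although the spectral gap of the signal tends
to zero. In strong noise this limit behaves as
$-\frac{2}{\pi\sigma^2}e^{-2\pi\sigma^2}$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\s$ be the set of $n$-point subsets of the ring $\Z/d\Z$, $1\le n<d$, and put
$$
\Delta(x)=\prod_{\{i,j\}\subset x,\ i\ne j}\big|\sin\big(\pi(i-j)/d\big)\big|,
\qquad x\in\s .
$$
The {\em signal} $X$ is the Markov chain on $\s$ in which a particle at site $i$
jumps to $i+1$, if that site is vacant, with intensity $\Delta(x')/\Delta(x)$.
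Here $x$ and $x'$ are the configurations before and after the jump. These are
$n$ Poisson walks conditioned never to collide, a lattice version of Dyson's
Brownian motion (see \cite{KOR,PSS}). The chain is ergodic. We write $\Lambda$
for its intensities matrix and $\nu$ for the law of $X_0$. The
{\em observation} is a noisy image of the ring,
\begin{equation}\label{Y}
Y^i_t=\int_0^t\mathbf 1_{\{i\in X_s\}}\,ds+\sigma B^i_t,\qquad i\in\Z/d\Z,
\end{equation}
where the Brownian motions $B^i$ are independent of each other and of $X$.

The conditional law of $X_t$ given the observations up to time $t$ is the Wonham
filter \cite{W}. It equals $\pi_t=\rho_t/|\rho_t|$, where $|\cdot|$ is the
$\ell_1$-norm and $\rho_t$ solves the Zakai equation
\begin{equation}\label{zak}
d\rho_t(x)=(\Lambda^*\rho_t)(x)\,dt+\sigma^{-2}\rho_t(x)\sum_{i\in x}dY^i_t,
\qquad\rho_0=\nu .
\end{equation}
Let $\bar\rho_t$ and $\bar\pi_t$ be computed from the same observations and a wrong
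prior $\bar\nu$. The speed at which this error is forgotten is measured by the
{\em stability index}
$$
\gamma=\lim_{t\to\infty}\frac1t\log|\pi_t-\bar\pi_t| .
$$

For ergodic finite state signals in white noise the index is negative \cite{BCL}
and is controlled by the Lyapunov spectrum of the Zakai equation \cite{AZ}. Its
value is much less understood. Chigansky \cite{Ch} computed it for two states.
He pointed out that for more states even its dependence on $(\nu,\bar\nu)$ is
unclear, and we know of no later exact formula of this kind. In particular, the
available estimates do not decide the following question. Suppose that the
signal is a large interacting system whose relaxation time diverges with its
size. Can arbitrarily noisy observations make the filter forget at a rate which
stays bounded away from zero?

We compute $\gamma$ for the model \eqref{Y} and find that they can. Put
$$
a=\sigma^2,\qquad q_0=(-1)^{n-1}a^d,\qquad
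\J_k=\big\{-\tfrac{k-1}2,-\tfrac{k-3}2,\dots,\tfrac{k-1}2\big\}.
$$
The points $\zeta_j=ae^{2\pi\ii j/d}$, $j\in\J_n$, are the $n$ roots of $s^d=q_0$
with the largest real parts, so that
$$
\phi(s)=\frac{1-s^d/q_0}{\prod_{j\in\J_n}(1-s/\zeta_j)}
$$
is a polynomial of degree $d-n$. For a polynomial $g$ let
$$
\langle g\rangle_\zeta=\frac1{2\pi\ii}\int g(s)\,\Gamma(s)^d\,e^{-ds\log\zeta}\,ds,
\qquad-\pi<\arg\zeta\le\pi,
$$
where the contour starts and ends at $-\infty$ and encircles $(-\infty,0]$
counterclockwise. Set $N_{n,0}=1$ and, for $1\le k\le n$,
$$
N_{n,k}(a)=\det\big(\langle s^l\phi\rangle_{\zeta_j}\big)_{l,j}.
$$
Here $l=0,\dots,k-1$, and $j$ runs over $\J_k$ if $n-k$ is even and over
$\J_k-\frac12$ if $n-k$ is odd.

\begin{thm}\label{main}
For all $n$, $d$ and $\sigma>0$ the determinants $N_{n,k}(a)$ are nonzero, and for
any $\nu\ne\bar\nu$, almost surely,
\begin{equation}\label{gamma}
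\gamma=\frac1d\,\frac{\partial}{\partial a}\log
\left|\frac{N_{n,n}\;N_{d-n,d-n}}{N_{n,n-1}\;N_{d-n,d-n-1}}\right| .
\end{equation}
Moreover, the Lyapunov exponents of \eqref{zak} are the numbers
$$
\sum_{k\in I}\lambda_{n,k}-\frac{\sin(\pi n/d)}{\sin(\pi/d)},
\qquad I\subset\{1,\dots,d\},\quad\#I=n,
$$
where
\begin{equation}\label{spec}
\lambda_{n,k}=\frac{2n-d}{2da}-\frac1d\,\frac{\partial}{\partial a}
\log\left|\frac{N_{n,k}}{N_{n,k-1}}\right|\quad\text{for }k\le n,
\end{equation}
and $\lambda_{n,k}=-\lambda_{d-n,d+1-k}$ for $k>n$.
\end{thm}

For $d=2$ this gives $\gamma=\partial_a\log\big(K_0(2a)+K_1(2a)\big)$, where $K_0$
and $K_1$ are the modified Bessel functions. This agrees with the formula of
\cite{Ch} for the symmetric chain.

The spectral gap of the signal is $2\sin(\pi n/d)\sin(\pi/d)$, which vanishes as
$d\to\infty$. The filter behaves differently. Define
\begin{equation}\label{theta}
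\theta(u,x)=\frac1\pi\arctan\frac{\sin2\pi x}{e^{2\pi u}-\cos2\pi x},
\qquad\Phi(x)=\int_a^\infty\theta(u,x)\,\frac{du}u .
\end{equation}

\begin{thm}\label{limit}
Let $d=2n$ and $\sigma>0$. The function $\Phi$ has a unique maximizer $\xi$ in
$(0,\frac12)$, and
\begin{equation}\label{ginf}
\gamma_\infty(\sigma):=\lim_{n\to\infty}\gamma
=-\frac2{\sigma^2}\,\theta(\sigma^2,\xi)<0 .
\end{equation}
Furthermore,
\begin{align*}
\gamma_\infty(\sigma)&=-\frac{2+o(1)}{\pi\sigma^2}\,e^{-2\pi\sigma^2},
&&\sigma\to\infty,\\
\sigma^2\gamma_\infty(\sigma)&=-1+\frac{1+o(1)}{\log\sigma^{-2}},&&\sigma\to0 .
\end{align*}
\end{thm}

Thus there is no critical noise level. In strong noise the limit is smaller than
every power of the signal-to-noise ratio, so no finite order of an expansion in
$\sigma^{-2}$ can detect it.

Theorem \ref{main} is proved in Section \ref{sec-main}. The key step is an
explicit invariant measure for the signal together with a subspace moved by the
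observations (Lemma \ref{lem-mu}). It also gives the invariant law of the filter.
Section \ref{sec-large} reviews earlier work and contains the proof of
Theorem \ref{limit}.

\section{The proof of Theorem \ref{main}}\label{sec-main}

In this section $(X_t,Y_t)$ is replaced by $(X_{at},Y_{at}/a)$. The noise intensity
becomes $1$, while $\Lambda$ and all exponents are multiplied by $a$. We may take
$X$ stationary, since its law under any initial distribution is absolutely
continuous with respect to the stationary one.

\subsection{Reduction to a $d$-dimensional equation}

For $q\ne0$ let $\V_q$ be the space of sequences $(f_i)_{i\in\Z}$ with
$f_{i-d}=qf_i$, with coordinates $f_0,\dots,f_{d-1}$. Let $(Tf)_i=f_{i-1}$ and let
$E_j$ be multiplication by the indicator of $j+d\Z$. Sums over $i$ or $j$ with no
range indicated run over one period. Let $M_t(q)$ be the fundamental matrix on
$\V_q$ of
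\begin{equation}\label{OY}
df=Tf\,dt+\sum_jE_jf\,dY^j .
\end{equation}
By the multiplicative ergodic theorem \cite{Arn} the limits
$$
L_k(q)=\lim_{t\to\infty}t^{-1}\log\|\wedge^kM_t(q)\|
$$
exist almost surely and in mean, and are not random.

An element of $\wedge^k\V_q$ is an antisymmetric function $p(I)$ of
$I=(i_1,\dots,i_k)$. We call $I$ {\em admissible} if $i_1<\dots<i_k<i_1+d$. Note that
$$
p(i_k-d,i_1,\dots,i_{k-1})=z\,p(I),\qquad z:=(-1)^{k-1}q .
$$
The operators $T$ and $E_j$ act on $\wedge^k\V_q$ as derivations. Thus
$(Tp)(I)=\sum_lp(I-\mathbf 1_l)$, where $\mathbf 1_l$ is the $l$-th unit vector, and
$E_j$ multiplies $p(I)$ by the indicator of $j\in I \bmod d$. By It\^o's formula
$\wedge^kM_t\,p$ again solves \eqref{OY}. In the coordinates
$I\subset\{0,\dots,d-1\}$ the entries of $T$ are $0$, $1$ and $z$. Hence the entries
of $\wedge^kM_t$ are power series in $z$ with nonnegative coefficients.

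For admissible $x=(x_1,\dots,x_n)$ put
$$
\ell(x)=a^{x_1+\dots+x_n}\Delta(x),\qquad\psi(x)=a^{-x_1-\dots-x_n}\Delta(x).
$$
By Vandermonde's formula these are constant multiples of
$\det(\zeta_j^{\pm x_l})$. Therefore $\psi\in\wedge^n\V_{q_0}$ and the functional
$\ell p=\sum_{x\in\s}\ell(x)p(x)$ are right and left eigenvectors of $T$ for the
simple eigenvalue
$$
\kappa=\sum_{j\in\J_n}\zeta_j=a\sin(\pi n/d)/\sin(\pi/d).
$$
In particular the total jump intensity of $X$ is $\kappa$. Writing $\ell\cdot p$ for
the pointwise product, which is a function on $\s$, we get
\begin{equation}\label{doob}
\Lambda^*(\ell\cdot p)=\ell\cdot(T-\kappa)p .
\end{equation}
So if $\nu=\ell\cdot p$, then
$\rho_t=e^{-\kappa t}\,\ell\cdot\wedge^nM_t(q_0)\,p$.

Denote the exponents of $M_t=M_t(q_0)$ by
$\lambda^{(n)}_1\ge\dots\ge\lambda^{(n)}_d$. The exponents of the Zakai equation are
the sums of $n$ of them, minus $\kappa$.

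\begin{lem}\label{lem-red}
For any $\nu\ne\bar\nu$ we have $\gamma=\lambda^{(n)}_{n+1}-\lambda^{(n)}_n$ almost
surely. Also, $\lambda^{(n)}_k=-\lambda^{(d-n)}_{d+1-k}$.
\end{lem}

\begin{proof}
As in \cite{AZ}, $|\pi_t-\bar\pi_t|$ is comparable to
$|\rho_t\wedge\bar\rho_t|/(|\rho_t||\bar\rho_t|)$. The multiplicative ergodic theorem
gives
$$
M_tM_1^{-1}=U_t\,\mathrm{diag}\big(e^{t\lambda^{(n)}_k}\big)\,O,
\qquad\|U_t^{\pm1}\|=e^{o(t)},
$$
where the orthogonal matrix $O$ depends only on the increments of $Y$ after time
$1$. Let $\nu=\ell\cdot p$, $\bar\nu=\ell\cdot\bar p$, and view $p,\bar p$ as
alternating forms in row vectors. It suffices to show that the rows $r_i$ of $OM_1$
almost surely satisfy
\begin{equation}\label{generic}
p(r)\,\bar p(r)\,\big(p(r)\bar p(r')-p(r')\bar p(r)\big)\ne0,
\end{equation}
where $r=(r_1,\dots,r_n)$ and $r'=(r_1,\dots,r_{n-1},r_{n+1})$.

The polynomial in \eqref{generic} is not identically zero. Otherwise the rational
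function $p/\bar p$ would not depend on its last argument, hence by antisymmetry on
any argument, and we would have $\nu=\bar\nu$.

The matrices $E_j$ and $E_jT=\frac12\big([E_j,T]+[E_j,[E_j,T]]\big)$ generate
$\mathfrak{gl}_d$. By H\"ormander's theorem $M_1$ has a density when $Y$ is a Brownian
motion. Given $X$ and the increments of $B$ after time $1$, the law of
$(Y_t)_{t\le1}$ is equivalent to the Wiener measure. Hence $OM_1$ has a density, and
\eqref{generic} follows.

For the second claim, note that $\Delta(x^c)$ is a constant multiple of $\Delta(x)$.
Therefore the vacant sites, reflected by $i\mapsto-i$, form the same signal with
$d-n$ particles, and its observations are $t-Y^{-i}_t$. In Stratonovich form the
inverse transpose of $M_t$ solves
$$
df=\big(-T^*-\tfrac12\big)f\,dt+\sum_jE_jf\circ d(t-Y^j).
$$
The substitution $f_i\mapsto(-1)^if_{-i}$ turns this into \eqref{OY} for the new
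observations, with $q=(-1)^dq_0=(-1)^{d-n-1}a^d$.
\end{proof}

It remains to prove that for $1\le k\le n$ we have $N_{n,k}(a)\ne0$ and
\begin{equation}\label{goal}
L_k(q_0)=\frac{kn}d-\frac k2-\frac ad\,\partial_a\log|N_{n,k}(a)| .
\end{equation}
We keep the law of $(X,Y)$ fixed and vary $q$. In the next two subsections $k$ is
fixed, $\V_q$ is real, and
$$
z=b^d,\qquad b>0,\qquad q=(-1)^{k-1}z .
$$

\subsection{Invariant measures on the Grassmannian}

Let $\G$ be the compact manifold of $k$-dimensional subspaces $V\subset\V_q$, and let
$p\in\wedge^k\V_q$ be a Pl\"ucker vector of $V$. Let $\G_+$ be the open set on which
$p$ can be chosen with $p(I)>0$ for all admissible $I$. On $\G_+$ define
$$
\tau_i=p(i,\dots,i+k-1),\qquad
W_i=\frac{p(i-1,i+1,\dots,i+k-1)}{\tau_i},\qquad W=\sum_iW_i .
$$
For an operator $A$ on $\V_q$ let $\partial_A$ be the vector field of the flow
$V\mapsto e^{tA}V$, and put $\partial_j=\partial_{E_j}$. Then
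$\partial_T\log\tau_i=W_i$. The pair $(X_t,M_t(q)V)$ is a Markov process with generator
$$
\LL=\LL_0+\sum_{j\in x}\partial_j+\Lambda,\qquad
\LL_0=\tfrac12\sum_j\partial_j^2+\partial_T .
$$

The Lebesgue measure on $k$-frames, divided by $\prod_i|\tau_i|$, is
$GL_k$-invariant. It therefore defines a measure $\omega$ on $\G_+$. We normalize
$\omega$ so that, in the coordinates $f_0,\dots,f_{d-1}$, it does not depend on $z$.
The divergence of $\partial_A$ with respect to $\omega$ is
$k\operatorname{tr}A-\sum_i\partial_A\log\tau_i$. It equals $0$ for $A=E_j$ and $-W$ for
$A=T$. Put
$$
\m=e^{-W}\omega .
$$
The pair $(W,\omega)$ is the mirror of the Grassmannian constructed by Marsh and
Rietsch \cite{MR}.

We first check that integration by parts against $\m$ produces no boundary terms.
Let $J\subset[i+1,i+d-2]$ have $k-1$ elements. By the three-term Pl\"ucker relation,
the ratio $p(i-1,J)/p(i,J)$ increases when an element of $J$ is decreased. Hence it
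is at most $W_i$. Any two configurations on the ring are joined by a bounded number
of moves $i\to i-1$. Thus every ratio of admissible Pl\"ucker coordinates is at most
$C(1+W)^C$, locally uniformly in $z$, and $W\to\infty$ at the boundary of $\G_+$.

Call a smooth function on $\G_+$ {\em tame} if it and all its derivatives along the
fields $\partial_A$ are bounded by polynomials in $W$. If $g$ is tame, then $g\,\m$,
extended by zero, has a smooth density on $\G$. All integrands below are tame.

Since $\tau_i\ne0$, there is a unique difference operator
$$
(Df)_i=f_{i-1}+\sum_{l=0}^{k-1}c_{i,l}f_{i+l}
$$
which annihilates $V$. Its coefficients are $d$-periodic, and $c_{i,0}=-W_i$ by
Cramer's rule. Put $u_i=W_{i-1}-W_i$ and $u=\sum_iu_iE_i$.

\begin{lem}\label{lem-m}
We have
\begin{equation}\label{lax}
\partial_jD=E_{j+1}D-DE_j,\qquad\partial_TD=(T+u)D-DT .
\end{equation}
The formal adjoints of $\partial_j$ and $\LL_0$ in $L^2(\m)$ are
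$$
-(\partial_j+u_{j+1})\qquad\text{and}\qquad
\hat\LL_0=\tfrac12\sum_j\partial_j^2+\sum_ju_{j+1}\partial_j-\partial_T .
$$
In particular $\int\LL_0g\,d\m=\int\hat\LL_0g\,d\m=0$ for tame $g$.
\end{lem}

\begin{proof}
The operator $e^{tE_{j+1}}De^{-tE_j}$ has the required form and annihilates
$e^{tE_j}V$. This gives the first identity. The operator $\partial_TD+DT-(T+u)D$
annihilates $V$. Its coefficients at $f_{i-2}$ and $f_{i-1}$ vanish, so it involves only
$f_i,\dots,f_{i+k-1}$. Since $\tau_i\ne0$, it is zero.

Comparing the coefficients at $f_i$ in \eqref{lax}, we obtain
$$
\partial_jW_i=(\mathbf 1_{\{i\equiv j+1\}}-\mathbf 1_{\{i\equiv j\}})W_i,\qquad
\partial_TW_i=u_iW_i+c_{i,1}-c_{i-1,1},
$$
with $c_{i,1}=0$ if $k=1$. Hence
$$
\partial_jW=-u_{j+1},\qquad\sum_j\partial_j^2W=2W,\qquad
\partial_TW=-\tfrac12\sum_iu_i^2 .
$$
The adjoint of $\LL_0$ is $\hat\LL_0$ plus multiplication by
$$
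\tfrac12\sum_j\big((\partial_jW)^2-\partial_j^2W\big)+\partial_TW+W,
$$
and this function is zero.
\end{proof}

So $\m$ would be invariant if $Y$ were pure noise. To take the signal into account,
we invert $D$ on the other space $\V_{q_0}$. Assume $q\ne q_0$.

Let $\delta_i\in\V_{q_0}$ be supported on $i+d\Z$ and equal to $1$ at $i$. For a sequence
$f$, let $f^\circ\in\V_{q_0}$ agree with $f$ on the window $[k-d,k-1]$. If $f\in V$, then
$f^\circ=(q/q_0)f$ on $[k,k+d-1]$. It follows that $(Df^\circ)_i=0$ for $k-d<i\le0$, and
\begin{equation}\label{Dcirc}
(Df^\circ)_i=\Big(1-\frac q{q_0}\Big)
\Big(f_{i-1}+\sum_{l=0}^{k-1-i}c_{i,l}f_{i+l}\Big),\qquad1\le i\le k .
\end{equation}
Taking $f_0=1$ and $f_1=\dots=f_{k-1}=0$ gives $Df^\circ=(1-q/q_0)\delta_1$. By
translation, $D$ has an inverse $K$ on $\V_{q_0}$, with tame entries. Let
$\KK=\wedge^nK$ and define a signed measure on $\s\times\G$ by
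$$
\mu(x,dV)=\ell(x)\,(\KK\psi)(x)\,\m(dV).
$$

\begin{lem}\label{lem-mu}
The measure $\mu$ is invariant for $\LL$, and $\bar\KK=\int\KK\,d\m$ commutes with $T$.
Moreover,
\begin{equation}\label{FK}
\Big(L_k(q)+\frac k2-\frac{kn}d\Big)\mu(1)=\frac1d\,\mu(W).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{lax},
$$
\partial_j\KK=E_j\KK-\KK E_{j+1},\qquad\partial_T\KK=T\KK-\KK(T+u).
$$
On $\wedge^n\V_{q_0}$ we have $E_j^2=E_j$ and $\sum_jE_j=n$. Therefore
$$
\tfrac12\sum_j\partial_j^2\KK=n\KK-\sum_jE_j\KK E_{j+1}=\sum_jE_j\partial_j\KK .
$$
Also $\sum_ju_{j+1}(\partial_j\KK-E_j\KK)=-\KK u$. Together these identities give
\begin{equation}\label{inter}
\hat\LL_0\KK-\sum_jE_j(\partial_j+u_{j+1})\KK+T\KK=\KK T .
\end{equation}
Integrating against $\m$ gives $T\bar\KK=\bar\KK T$.

Now apply \eqref{inter} to $\psi$ and multiply by $\ell(x)$. By $T\psi=\kappa\psi$,
\eqref{doob} and Lemma \ref{lem-m}, the result is the equation $\LL^*\mu=0$. The
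semigroup of $\LL$ preserves smooth functions on $\s\times\G$, so $\mu$ is invariant.

The last claim is a Furstenberg--Khasminskii formula, as in \cite{Ch}. Let $\|p\|$ be
the Euclidean norm. The drift $\beta$ of $\log\|p_t\|$ is a smooth function on
$\s\times\G$. For $V\in\G_+$ the norms $\|\wedge^kM_t\,p\|$ and $\|\wedge^kM_t\|$ are
comparable, because the matrix is nonnegative. Hence the expected time averages of
$\beta$ converge boundedly to $L_k(q)$ from every point of $\s\times\G_+$. By
invariance, $\mu(\beta)=L_k(q)\mu(1)$.

The drift of $d^{-1}\sum_i\log\tau_i$ is $W/d-k/2+kn/d$. It differs from $\beta$ by
$\LL g$, where $g=d^{-1}\sum_i\log(\|p\|/\tau_i)$ is tame. Since $\mu(\LL g)=0$, we get
\eqref{FK}.
\end{proof}

\subsection{Evaluation of the integrals}

The function $\langle1\rangle_\zeta$ is Meijer's
$G^{d,0}_{0,d}(\zeta^d\,|\,0,\dots,0)$. By Barnes' expansion \cite[\S5.7]{Luke},
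it is asymptotic to a nonzero multiple of $\zeta^{-(d-1)/2}e^{-d\zeta}$ as
$\zeta\to\infty$ in closed subsectors of $|\arg\zeta|<\pi+\pi/d$. Also
$$
\langle sg\rangle_\zeta=-\tfrac1d\,\zeta\partial_\zeta\langle g\rangle_\zeta,
\qquad\langle s^d\rangle_\zeta=\zeta^d\langle1\rangle_\zeta .
$$
Differentiating the expansion, we obtain
\begin{equation}\label{barnes}
\langle s^l\rangle_\zeta\sim c_d\,\zeta^{l-(d-1)/2}e^{-d\zeta},
\qquad|\arg\zeta|\le\pi,\quad c_d\ne0 .
\end{equation}
Put $g^j_i=\langle s^{k-1-i}\rangle_{be^{2\pi\ii j/d}}$ for $i\in[k-d,k-1]$.

The next lemma is a form of the mirror theorem of \cite{MR} combined with the
Hori--Vafa formula \cite{BCK}. Lemma \ref{lem-m} gives it a short proof.

\begin{lem}\label{lem-J}
There is a constant $c\ne0$, independent of $b$, such that for all increasing
$I\subset[k-d,k-1]$
$$
J(I):=\int\frac{p(I)}{\tau_0}\,d\m=c\,\det\big(g^j_i\big)_{i\in I,\,j\in\J_k}.
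$$
\end{lem}

\begin{proof}
Let $m_I$ be the number of negative entries of $I$. In the coordinates
$f_0,\dots,f_{d-1}$ the set $\G_+$ and the functions $W_1,\dots,W_{d-1}$ do not depend on
$z$. The function $W_0$ is proportional to $z$, and $p(I)/\tau_0$ to $z^{m_I}$. Thus
$$
-z\partial_zJ(I)=\int(W_0-m_I)\frac{p(I)}{\tau_0}\,d\m .
$$
On the other hand,
$$
\LL_0\frac{p(I)}{\tau_0}=\frac{(Tp)(I)}{\tau_0}-(W_0-m_I)\frac{p(I)}{\tau_0}.
$$
By Lemma \ref{lem-m} we get $-z\partial_zJ(I)=(TJ)(I)$ on the window.

This system is the $k$-th exterior power of $-z\partial_zf_i=f_{i-1}$,
$i\in[k-d,k-1]$, with $f_{k-d-1}=qf_{k-1}$. By \eqref{barnes}, the vectors $g^j$ with
$j\in\Z+\frac{k-1}2$ and $-d/2<j\le d/2$ form a basis of solutions of the latter. So
$J$ is a linear combination, with constant coefficients, of their $k$-fold wedge
products.

Let $\kappa_b=b\sum_{j\in\J_k}e^{2\pi\ii j/d}$ and
$Z=\sum_Ib^{i_1+\dots+i_k}\Delta(I)J(I)$. The weights form a left eigenvector of $T$
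with eigenvalue $\kappa_b$, and $J(I)>0$. Hence $-z\partial_zZ=(\kappa_b+O(1))Z$, which
gives $J=O(b^Ce^{-d\kappa_b})$ as $b\to\infty$. For any set of $k$ indices other than
$\J_k$, the sum of the numbers $e^{2\pi\ii j/d}$ has a strictly smaller real part. By
\eqref{barnes} and the invertibility of the Vandermonde matrix, the coefficients of
all these other wedge products vanish.
\end{proof}

Define
$$
N(a,b)=\det\big(\langle s^l\phi\rangle_{be^{2\pi\ii j/d}}\big)_{0\le l<k,\ j\in\J_k},
$$
where $a$ enters through $\phi$.

\begin{lem}\label{lem-N}
For $b>0$ with $q\ne q_0$,
\begin{equation}\label{ray}
\Big(L_k(q)+\frac k2-\frac{kn}d\Big)N(a,b)
=-\frac1d\,(a\partial_a+b\partial_b)N(a,b).
\end{equation}
\end{lem}

\begin{proof}
The eigenvalue $\kappa$ is simple and $\bar\KK$ commutes with $T$. So
$\ell\bar\KK=R\,\ell$ for a scalar $R=R(a,b)$, and $\mu(1)=R\,\ell\psi$. We find $R$ by
evaluating this identity at $\delta_1\wedge\dots\wedge\delta_n$.

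The vector $D\delta_i$ is $\delta_{i+1}$ plus a combination of
$\delta_{i-k+1},\dots,\delta_i$. Hence
$$
\delta_1\wedge\dots\wedge\delta_n=
\delta_1\wedge\dots\wedge\delta_k\wedge D\delta_k\wedge\dots\wedge D\delta_{n-1}.
$$
By the triangular form of \eqref{Dcirc},
$K\delta_1\wedge\dots\wedge K\delta_k=(1-q/q_0)^{-k}p^\circ/\tau_0$.
Lemma \ref{lem-J} now gives
\begin{equation}\label{Kbar}
\bar\KK(\delta_1\wedge\dots\wedge\delta_n)=c\,(1-q/q_0)^{-k}
\Big(\bigwedge_{j\in\J_k}g^{j\circ}\Big)\wedge\delta_k\wedge\dots\wedge\delta_{n-1}.
\end{equation}

Identify a functional $\chi$ on $\V_{q_0}$ with the polynomial
$\sum_{i=k-d}^{k-1}\chi(\delta_i)s^{k-1-i}$. Up to a constant, $\ell$ is the wedge
product of the functionals $\delta_i\mapsto\zeta_j^i$, $j\in\J_n$. These correspond to
multiples of $(s^d-q_0)/(s-\zeta_j)$. Their span therefore has a basis
$\chi_0,\dots,\chi_{n-1}$ corresponding to $\phi,s\phi,\dots,s^{n-1}\phi$. This basis
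has the following properties.
\begin{itemize}
\item $\chi_l(g^{j\circ})=\langle s^l\phi\rangle_{be^{2\pi\ii j/d}}$.
\item $\chi_l(\delta_i)$ is a constant multiple of $a^{l+i+1-k}$, for every $i$.
\item For $k\le i<n$, $\chi_l(\delta_i)$ is $q_0$ times the coefficient of
$s^{d+k-1-i}$ in $s^l\phi$. It vanishes if $l+i<n+k-1$, in particular if $l<k$, and is
nonzero if $l+i=n+k-1$.
\end{itemize}
Pair $\chi_0\wedge\dots\wedge\chi_{n-1}$ with \eqref{Kbar}; the resulting determinant is
block triangular. Divide by its pairing with $\delta_1\wedge\dots\wedge\delta_n$, which
is nonzero because $\ell(1,\dots,n)>0$. Collecting the powers of $a$, we find
\begin{equation}\label{R}
R(a,b)=c'\,a^{-n}(1-q/q_0)^{-k}N(a,b),\qquad c'\ne0 .
\end{equation}

Finally, for $r>0$ the map $f_i\mapsto r^{-i}f_i$ changes $(a,b)$ to $(ra,rb)$. It
preserves $\omega$, multiplies $W$ by $r$, and multiplies $K$ by $r^{-1}$ up to
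conjugation. Therefore
$$
r^nR(ra,rb)=\frac1{\ell\psi}\int\ell\KK\psi\;e^{-rW}\,d\omega .
$$
The value and the derivative of the right hand side at $r=1$ are $\mu(1)/\ell\psi$ and
$-\mu(W)/\ell\psi$. Now \eqref{ray} follows from \eqref{FK} and \eqref{R}.
\end{proof}

\subsection{Continuation in $q$}

When $n-k$ is odd, $q_0$ corresponds to $z=-a^d$, where positivity is lost. This case
is needed for the stability index, and we reach it through the complex plane.

\begin{lem}\label{lem-cont}
There is a holomorphic function $\Omega$ on $\mathbb C\setminus(-\infty,0]$, real on
$(0,\infty)$, such that $L_k(q)=\Re\Omega(z)$ on this domain.
\end{lem}

\begin{proof}
We first show that for $t>0$ no $k\times k$ minor of $M_t(q)$ vanishes in the domain.
For a nonzero complex $f\in\V_q$, let $\mathcal N(f)$ be the sum, over one period, of
the angles in $[0,\pi]$ between consecutive nonzero entries of $f$. This is a complex
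version of the count of sign changes used for cyclic systems in \cite{MS}.

The function $\mathcal N$ is lower semicontinuous and invariant under positive
diagonal matrices. By the triangle inequality it does not increase under
$1+\eps E_jT$, $\eps>0$. The substitution $\tilde f_i=e^{t/2-Y^i_t}f_i$ turns \eqref{OY}
into the system $\tilde f_i'=v_i(t)\tilde f_{i-1}$ with continuous $v_i>0$. Its flow is a
limit of products of such matrices. So $\mathcal N$ is nonincreasing along solutions.

If a minor vanishes, there is a nonzero solution such that $f(0)$ is supported on $k$
residue classes and $f(t)$ vanishes on $k$ residue classes. Then
$\mathcal N(f(0))\le k\pi$. Equality would force $(-1)^kq>0$, that is $z<0$, so the
inequality is strict. On the other hand, suppose that $f_j(t)\ne0$ and
$f_{j+1}(t)=\dots=f_{j+l}(t)=0$. Then, as $\eps\downarrow0$,
$$
\tilde f_{j+l}(t-\eps)\sim\frac{(-\eps)^l}{l!}\,v_{j+1}(t)\cdots v_{j+l}(t)\,\tilde f_j(t).
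$$
Thus each zero of $f(t)$ contributes an angle tending to $\pi$, and
$\liminf_{\eps\downarrow0}\mathcal N(f(t-\eps))\ge k\pi$. This is a contradiction.

For a fixed minor, let $\Omega_t(z)$ be $t^{-1}$ times its logarithm, chosen real for
$z>0$. For $z>0$ all entries of the first and the last unit time factors of
$\wedge^kM_t$ are positive, and their laws do not depend on $t$. Hence
$\Omega_t(z)\to L_k(q)$ in probability. Along a subsequence the convergence is almost
sure for all minors and all rational $z>0$.

The power series have nonnegative coefficients, so $\Re\Omega_t(z)\le\Omega_t(r)$ for
$|z|\le r$. Apply the theorems of Vitali and Hurwitz to $e^{\Omega_t}$. Along the
subsequence, $\Omega_t$ converges in the whole domain to a holomorphic function
$\Omega$. It is determined by its values at positive rationals, so it is nonrandom and
the same for all minors. Therefore $L_k(q)=\Re\Omega(z)$.
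\end{proof}

By analytic continuation, \eqref{ray} holds for $|\arg b|<\pi/d$ with $\Omega(b^d)$ in
place of $L_k(q)$. Suppose for the moment that $N_{n,k}(a)\ne0$.

If $n-k$ is even, then $N_{n,k}(a)=N(a,a)$, and \eqref{goal} follows by taking $b=a$.

If $n-k$ is odd, then $N_{n,k}(a)=N(a,ae^{-\ii\pi/d})$. So $L_k$ tends to the right hand
side of \eqref{goal} as $z\to-a^d$ in the lower half-plane. The same holds in the upper
half-plane, since $L_k(\bar q)=L_k(q)$. The function $L_k$ is subharmonic, being the
decreasing limit of $2^{-m}\mathsf E\log\|\wedge^kM_{2^m}(q)\|$. Its value at $q_0$ is
therefore the limit of its averages over small discs, and \eqref{goal} follows again.

Finally, the indices $j$ in $N_{n,k}$ belong to $\J_n$, so $\phi(\zeta_j)$ is a nonzero
constant. By \eqref{barnes} and Vandermonde's formula, $N_{n,k}(a)\ne0$ for large $a$.
Thus the zeros of this analytic function are isolated. Since $L_k(q_0)$ is locally
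bounded in $a$, \eqref{goal} shows that $\log|N_{n,k}|$ is locally bounded, and there are
no zeros. Lemma \ref{lem-red} and division of the exponents by $a$ complete the proof
of Theorem \ref{main}.\qed

\begin{rem}\label{rem-law}
The proof also identifies the invariant law of $(X_t,\pi_t)$, which is unique because
the filter is stable (see \cite{BK,Ch,vH}). Take $k=n$ and let $b\to a$. By
\eqref{Dcirc}, $(1-q/q_0)K$ tends to an operator $\tilde K$. It sends $\delta_j$ to the
element of $V$ which equals $1$ at $j-1$ and vanishes at $j,\dots,j+n-2$. The measure
$$
\ell(x)\,(\wedge^n\tilde K\,\psi)(x)\,\m(dV)
$$
is invariant, and its mass is nonzero by \eqref{R}. Its normalized image under
$V\mapsto(\ell\cdot p)/\ell p$ is therefore the invariant law. In particular, the
stationary filter lives on a manifold of dimension $n(d-n)$. For $n=1$ and any $d$, its
density at a point $v$ of the simplex is proportional to
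$$
\Big(\sum_i\frac1{v_i}\Big)\Big(\prod_i\frac1{v_i}\Big)
\exp\Big(-\sigma^2\sum_i\frac{v_{i-1}}{v_i}\Big).
$$
\end{rem}

\section{Application to stability of large systems}\label{sec-large}

\subsection{A brief survey}

For a chain with intensities $\lambda_{xy}$ and invariant law $\bar\mu$, the bounds
$$
\gamma\le-2\min_{x\ne y}\sqrt{\lambda_{xy}\lambda_{yx}},\qquad
\gamma\le-\sum_x\bar\mu_x\min_{y\ne x}\lambda_{xy}
$$
were proved in \cite{AZ} and \cite{BCL}. In our model both are trivial when $d\ge3$. The
estimates of \cite{AZ} for $\sigma\to0$, and those of \cite{DZ,Ch} for $\sigma\to\infty$,
concern a fixed chain. The latter compare $\gamma$ with the spectral gap of the signal.
The general stability theorem of van Handel \cite{vH} gives no rate. Rates in terms of a
Poincar\'e inequality for the filter are studied in \cite{KM}.

Stability estimates which do not deteriorate with the dimension are known for weakly
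interacting, rapidly mixing signals \cite{RvH1}, and for signals with affine drift and
log-concave likelihoods \cite{Wh}. In infinite dimension, filter stability can undergo a
phase transition in the noise level \cite{RvH2}. For dynamics with a conserved number of
particles, field theoretic arguments predict a related ``charge sharpening'' transition
\cite{BAG}. Theorem \ref{limit} settles the question for one conservative model, at every
noise level.

When $Y$ is a Brownian motion, \eqref{OY} is the periodic O'Connell--Yor polymer
\cite{OY}. For $k=1$ the measure $\m$ is its known invariant measure. The operator $D$
plays the role which the geometric Pitman transform plays in the constructions of
stationary measures in \cite{BL,CGS}. Two non-crossing polymers on a cylinder are studied
by the Bethe ansatz in \cite{DL}, and explicit exponents of $2\times2$ products with a
complex parameter appear in \cite{MTW}. In all these works the environment is pure noise.
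In filtering it contains the signal, and the exponents are different. The reading of the
one-particle filtering problem as a ``planted'' polymer is developed in \cite{KL}.

\subsection{The saddle point}

From now on $d=2n$. The roots of $s^d=q_0$ are $\pm\zeta_j$, $j\in\J_n$, with
$\Re\zeta_j>0$ and $\prod_j\zeta_j=a^n$. Sums and products over $j$ now run over $\J_n$.
The asymptotics will be governed by the function
$$
\EE(s)=a^{n(1-2s)}\prod_j\frac{\Gamma(s+\zeta_j)}{\Gamma(1-s+\zeta_j)} .
$$
It has poles at the points $-\zeta_j$, has no zeros in $\Re s\le1$, and satisfies
\begin{equation}\label{Efun}
\EE(s)\,\EE(1-s)=1,\qquad\EE(s+1)=(1-s^d/q_0)\,\EE(s).
\end{equation}

\begin{lem}\label{lem-saddle}
The function $\Phi$ extends holomorphically to the strip $0<\Re s<1$. Uniformly on compact
subsets of this strip,
\begin{equation}\label{Easy}
\log\EE=-d\,\Phi+O(1/d),\qquad\partial_a\log\EE=-d\,\partial_a\Phi+O(1/d).
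\end{equation}
For $0<x<\frac12$ we have $\Phi''(x)<0$, and $\Re\Phi(x+\ii v)$ is strictly increasing
in $|v|$.
\end{lem}

\begin{proof}
The arguments of the $\zeta_j$ are the midpoints of $n$ equal parts of $[-\pi/2,\pi/2]$. By
the midpoint rule, \eqref{Easy} holds with
\begin{equation}\label{Phi2}
\Phi(s)=\Big(s-\frac12\Big)\log a-\frac1{2\pi}\int_{-\pi/2}^{\pi/2}
\log\frac{\Gamma(s+ae^{\ii\varphi})}{\Gamma(1-s+ae^{\ii\varphi})}\,d\varphi .
\end{equation}
On the integrand, $a\partial_a$ acts as $-\ii\partial_\varphi$. The reflection formula gives
$$
-a\partial_a\Phi(s)=\frac12-s+\frac1{2\pi\ii}
\log\frac{\sin\pi(s-\ii a)}{\sin\pi(s+\ii a)}=:\theta(a,s).
$$
For real $s$ this is the function $\theta$ in \eqref{theta}. By Stirling's formula,
\eqref{Phi2} tends to $0$ as $a\to\infty$. Hence $\Phi(s)=\int_a^\infty\theta(u,s)\,du/u$, in
agreement with \eqref{theta}. Finally,
$$
\Re\theta(u,x+\ii v)=\frac12-x-\frac12\int_{v-u}^{v+u}
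\frac{\sin2\pi x}{\cosh2\pi r-\cos2\pi x}\,dr .
$$
For $0<x<\frac12$ the integrand is even in $r$ and has a negative derivative for $r>0$. So
$\Re\theta$ is strictly increasing in $|v|$, with a positive second derivative at $v=0$. The
same then holds for $\Re\Phi$, and $\Phi''(x)=-\partial_v^2\Re\Phi<0$.
\end{proof}

Since $\Phi(0)=\Phi(\frac12)=0$, there is a unique maximizer $\xi\in(0,\frac12)$, and
$\Phi(\xi)>0$. Put $\eps=e^{-d\Phi(\xi)}$.

Below, $C$ denotes constants depending only on $a$, and $d$ is large. We write
$g=O^*(\delta)$ if $|g|+|\partial_ag|$ is at most $\delta$ times a polynomial in $d$. In such
derivatives $\xi$ and all contours are held fixed.

Stirling's formula, applied to each factor of $\EE$, gives
\begin{equation}\label{stir}
|\EE(x+\ii v)|^{-1}\le C^d(1+|v|)^{d(1/2-x)},\qquad-\tfrac12\le x\le1-\tfrac\xi2 .
\end{equation}
It also gives $\partial_a\log\EE=O\big(d(1+|v|)\big)$ on the contours used below. With
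\eqref{Efun} and Lemma \ref{lem-saddle}, this shows that the $L^1$-norms of $\EE$ and
$\partial_a\EE$ on the line $\Re s=\xi$ are $O(d\eps)$. The same holds for $1/\EE$ on the line
$\Re s=1-\xi$.

\subsection{The proof of Theorem \ref{limit}}

By Theorem \ref{main},
\begin{equation}\label{half}
\gamma=-\frac2d\,\partial_a\log|N_{n,n-1}/N_{n,n}| .
\end{equation}
The ratio is an entry of an inverse matrix. We convert the corresponding linear system into
a Wiener--Hopf problem whose kernel is of size $\eps^2$.

\smallskip\noindent{\em Step 1: a difference equation.}
Let $c_j$ solve
$$
\sum_jc_j\langle s^l\phi\rangle_{\zeta_j}=q_0a^{-n}\mathbf 1_{\{l=n-1\}},\qquad0\le l<n .
$$
By Cramer's rule,
\begin{equation}\label{cramer}
|c_{(n-1)/2}|=a^n\,|N_{n,n-1}/N_{n,n}| .
\end{equation}
Put $U(s)=\sum_jc_je^{-2\pi\ii js}$ and $w(s)=\Gamma(s)^da^{-ds}U(s)$. Then
$q_0w(s+1)=s^dw(s)$. Since $|\arg\zeta_j|<\pi/2$, the function $w$ decays exponentially on
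vertical lines, and the contour defining $\langle\cdot\rangle_{\zeta_j}$ can be opened to a
vertical line. Define
$$
y_+(s)=\frac1{2\pi\ii}\int\frac{w(t)}{t-s}\,dt,\qquad
P(s)=\frac1{2\pi\ii}\int\frac{t^d-s^d}{t-s}\,w(t)\,dt,
$$
integrating upwards along a line to the right of $0$ and $s$. The function $y_+$ is entire and
is $O(1/|s|)$ in every left half-plane. The polynomial $P$ has degree less than $d$, and
$$
q_0y_+(s+1)-s^dy_+(s)=P(s).
$$
Now $(t^d-q_0)/(t-\zeta_j)$ is $a^n\phi(t)$ times a monic polynomial of degree $n-1$. Hence
$P(\zeta_j)=q_0$. So the rational function
$$
y_-(s)=\frac{P(s)-q_0}{s^d-q_0}
$$
vanishes at infinity and has at most simple poles, located at the points $-\zeta_j$. For
$y=y_++y_-$ we obtain
\begin{equation}\label{diff}
s^dy(s)=q_0\big(y_+(s+1)+y_-(s)-1\big).
\end{equation}
Put $A=y/\EE$ and $h(t)=1+y_+(t-1)+y_-(t)$. The function $A$ is holomorphic in $\Re s\le1$. By
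\eqref{Efun}, equation \eqref{diff} is equivalent to
\begin{equation}\label{jump}
A(t)+A(t-1)=h(t)/\EE(t).
\end{equation}

\smallskip\noindent{\em Step 2: $h$ is close to $1$.}
Let $\frac12<x\le1-\frac\xi2$. For fixed $d$, \eqref{diff} gives $y=O(|s|^{-d})$ in vertical
strips. By \eqref{stir}, $A$ is then bounded in the strip $x-1\le\Re s\le x$. Cauchy's formula
and \eqref{jump} give
\begin{equation}\label{Arep}
A(s)=\frac1{2\ii}\int_{\Re t=x}\frac{h(t)\,dt}{\EE(t)\sin\pi(t-s)},\qquad x-1<\Re s<x .
\end{equation}
Cauchy's formula in the two half-planes gives
\begin{equation}\label{yrep}
\frac1{2\pi\ii}\int_{\Re t=\xi}\frac{\EE(t)A(t)}{t-s}\,dt=
\begin{cases}y_+(s),&\Re s<\xi,\\-y_-(s),&\Re s>\xi .\end{cases}
\end{equation}
Substitute \eqref{Arep} with $x=1-\xi$ into \eqref{yrep}. Since $-\xi<\xi<1-\xi$, we get an
equation $h=1+\mathcal Kh$ for bounded functions on the line $\Re t=1-\xi$. The denominators
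in $\mathcal K$ are bounded away from zero. Hence the norms of $\mathcal K$ and
$\partial_a\mathcal K$ are $O(d^2\eps^2)$.

For each fixed $d$, both $h$ and $\partial_ah$ are bounded on this line. Therefore
$h=1+O^*(\eps^2)$ there. Using \eqref{Arep} and \eqref{yrep} once more, we find
\begin{equation}\label{small}
h(t)=1+O^*(\eps^2)\ \text{ for }\tfrac12\le\Re t\le1,\qquad
y_-(s)=O^*(\eps^2)\ \text{ for }\Re s\ge\tfrac12 .
\end{equation}

\smallskip\noindent{\em Step 3: the top coefficient of $U$.}
Let
$$
S(s)=\prod_j2\sin\pi(s-\zeta_j),\qquad
\Pi(s)=\prod_{m\ge0}\Big(1-\frac{q_0}{(s+m)^d}\Big).
$$
Euler's product gives $\Pi(s)=\Gamma(s)^d/\prod_j\Gamma(s-\zeta_j)\Gamma(s+\zeta_j)$. By the
reflection formula,
$$
\frac w{\Pi\,\EE}=\Big(\frac{2\pi}a\Big)^n\frac US .
$$
The function $e^{-\ii\pi s}U/S$ has period $1$ and is holomorphic for $\Im s>a$. As
$\Im s\to+\infty$ it tends to a constant of modulus $|c_{(n-1)/2}|$.

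Fix $H\ge3a+1$ and let $\Sigma$ be the segment from $-\xi+\ii H$ to $1-\xi+\ii H$. By
\eqref{cramer},
\begin{equation}\label{I}
I:=\int_\Sigma\frac{w(s)e^{-\ii\pi s}}{\Pi(s)\EE(s)}\,ds\quad\text{satisfies}\quad
|I|=(2\pi)^n\,|N_{n,n-1}/N_{n,n}| .
\end{equation}

We now show that $w/(\Pi\EE)$ can be replaced by $A$ on $\Sigma$. The polynomials implicit in
$O^*$ may depend on $H$, but the constants $C$ do not.

The product $\beta(s)=\prod_j(s+\zeta_j)/(s-1-\zeta_j)$ has modulus $1$ on the line
$\Re s=\frac12$, and modulus at least $2^{-n}$ for $|s|\ge H$. The functions $\beta^2y_-$ and
$\beta^2\partial_ay_-$ are bounded and holomorphic in $\Re s\le\frac12$. The maximum principle
and \eqref{small} give $y_-=O^*(2^d)$ on the whole line $\Im s=H$.

The function $\Theta=y-w$ tends to $0$ as $\Re s\to+\infty$. To see this, move the contour in
$y_+$ across $t=s$ to a fixed line. By \eqref{diff},
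$$
\Theta(s)=q_0s^{-d}\big(\Theta(s+1)+y_-(s)-y_-(s+1)-1\big).
$$
Iterating, we get $\Theta=O^*\big((2a/H)^d\big)$ on $\Sigma$. By \eqref{stir} and the
definition of $\Pi$, we then have on $\Sigma$
$$
\Theta/\EE=O^*\big((CH^{\xi-1/2})^d\big),\qquad1/\Pi-1=O^*\big((C/H)^d\big).
$$
Also $A=O^*(C^d)$ on $\Sigma$. This follows from \eqref{stir}, \eqref{small} and \eqref{Arep},
used with $x=1-\frac\xi2$ for $\Re s\ge0$ and with $x=\frac34-\frac\xi2$ for $\Re s<0$.

Since $\xi<\frac12$, we can choose $H$, independently of $d$, so large that
$$
\frac w{\Pi\,\EE}=\frac{A-\Theta/\EE}\Pi=A+O^*(\eps^2)\quad\text{on }\Sigma .
$$

\smallskip\noindent{\em Step 4: Laplace's method.}
Apply Cauchy's theorem to $A(s)e^{-\ii\pi s}$ in the half-strip below $\Sigma$. By
\eqref{jump}, \eqref{small} and \eqref{Efun},
$$
I=\int_{1-\xi-\ii\infty}^{1-\xi+\ii H}\EE(1-t)\,e^{-\ii\pi t}\,dt+O^*(\eps^2).
$$
By \eqref{stir}, the part with $\Im t<-H$ is $O^*(\eps^2)$ when $H$ is large. On the remaining
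segment \eqref{Easy} applies. By Lemma \ref{lem-saddle}, $\Re\Phi(1-t)$ has its only minimum
there at the nondegenerate critical point $t=1-\xi$. Laplace's method gives
$$
|I|\sim\eps\sqrt{\frac{2\pi}{d\,|\Phi''(\xi)|}},\qquad
\frac{\partial_aI}I=-d\big(\partial_a\Phi(\xi)+o(1)\big).
$$
By \eqref{half} and \eqref{I}, $\gamma\to2\partial_a\Phi(\xi)=-2\theta(a,\xi)/a$. This is
\eqref{ginf}.

As $u\to\infty$, we have $\theta(u,x)=\pi^{-1}e^{-2\pi u}\big(\sin2\pi x+O(e^{-2\pi u})\big)$
uniformly in $x$. Hence $\xi\to\frac14$ as $a\to\infty$, which gives the first asymptotic
formula. As $a\to0$, \eqref{Phi2} gives
$$
\Phi'(x)=\log a+\frac1{2x}+O(1+ax^{-2}),\qquad0<x\le\tfrac12 .
$$
By concavity, $\xi\sim1/(2\log a^{-1})$. Since $\theta(a,\xi)=\frac12-\xi+O(a/\xi)$, the second
formula follows.\qed

\section{Conclusions}

For non-colliding walks observed through a noisy image, the stability index, the Lyapunov
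spectrum of the Zakai equation and the invariant law of the filter are explicit. This holds
for all numbers of sites and particles and at every noise level, and the index does not depend
on the pair of distinct priors. On the half-filled ring, observations of any quality give the
filter a rate of forgetting which survives in the infinite volume limit, while the relaxation
rate of the signal does not.

Two questions remain open. Half filling was used to keep the contours in Section
\ref{sec-large} vertical, and we have not evaluated the limit of \eqref{gamma} at other
densities. Also, the limit $t\to\infty$ is taken before $d\to\infty$, so our results do not say
how long it takes for the asymptotic rate to set in.

\end{document}
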